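\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Propagation Rates for Reactions with Fractional Diffusion]
{A Short Proof of the Optimal Propagation Rates for Reactions with Fractional Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang and Zlato\v s found the exact orders of acceleration of solutions to
$u_t+(-\Delta)^s u=f(u)$ for ignition and degenerate monostable reactions $f$.
We give a short proof of their upper and lower bounds, both for front-like data and for
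localized data in all dimensions. The upper bounds follow from a smooth profile that moves
at constant speed on a finite time interval. The lower bounds use only heat kernel estimates
and comparison with functions that are constant in space.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

This paper concerns the speed at which solutions $0\le u\le 1$ to
\begin{equation}\label{1.1}
u_t+(-\Delta)^s u=f(u)
\end{equation}
on $[0,\infty)\times\bbR^d$ invade the state $u\equiv 0$. Here $s\in(0,1)$ and
\begin{equation}\label{1.2}
(-\Delta)^s v(x)=\frac{c_{s,d}}2\int_{\bbR^d}\frac{2v(x)-v(x+h)-v(x-h)}{|h|^{d+2s}}\,dh,
\end{equation}
with a constant $c_{s,d}>0$ whose value will play no role. The reaction will be of one of
two types.

\begin{definition}\label{D.1.1}
A Lipschitz function $f:[0,1]\to[0,\infty)$ that vanishes at $0$ and $1$ is
\begin{itemize}
\item[(i)] an {\it ignition reaction}, with {\it ignition temperature} $\theta_0\in(0,1)$,
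if it is positive precisely on $(\theta_0,1)$;
\item[(ii)] an {\it $\alpha$-monostable reaction} if it is positive on $(0,1)$ and there are
$\theta_0\in(0,1)$ and $\gamma,\gamma'>0$ such that
$\gamma u^\alpha\le f(u)\le\gamma' u^\alpha$ on $(0,\theta_0]$.
\end{itemize}
\end{definition}

For classical diffusion the invasion has a finite speed \cite{AW}. Long range jumps can change
this. Cabr\'e and Roquejoffre \cite{CR} proved that propagation for \eqref{1.1} is exponential
when $f$ is a Fisher-KPP reaction (see Garnier \cite{Gar} for integrable kernels).
For weaker reactions, Mellet, Roquejoffre, and Sire \cite{MRS} and Gui and Huan \cite{GH}
determined when traveling fronts exist. We consider the following two cases, in which they do not.
\smallskip
\begin{itemize}
\item[(I)] $f$ is an ignition reaction and $s\in(0,\frac12)$.
\item[(M)] $f$ is $\alpha$-monostable with $\alpha>1$, and
$s\in(0,\min\{\frac{\alpha}{2(\alpha-1)},1\})$.
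\end{itemize}
\smallskip
We put $p:=0$ in case (I) and $p:=\frac1{\alpha-1}$ in case (M). The conditions on $s\in(0,1)$
then say exactly that
\begin{equation}\label{1.3}
\beta:=\frac{1+p}{2s}>1.
\end{equation}
Thus $\beta=\frac1{2s}$ in case (I) and $\beta=\frac{\alpha}{2s(\alpha-1)}$ in case (M).

The level $\lambda\in(0,1)$ of a front-like solution in dimension $d=1$ is tracked by
\begin{equation}\label{1.4}
\underline x_\lambda(t;u):=\inf\{x\,|\,u(t,x)\le\lambda\},\qquad
\overline x_\lambda(t;u):=\sup\{x\,|\,u(t,x)\ge\lambda\},
\end{equation}
and that of a localized solution in any dimension by
\begin{equation}\label{1.5}
\underline x_\lambda(t;u):=\inf\{|x|\,|\,u(t,x)\le\lambda\},\qquad
\overline x_\lambda(t;u):=\sup\{|x|\,|\,u(t,x)\ge\lambda\}.
\end{equation}
Following work of Alfaro and Coville \cite{AC} on integrable kernels, Coville, Gui, and Zhao
\cite{CGZ} showed that $\overline x_\lambda(t;u)=O(t^\beta)$ in case (M), and that
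$\overline x_\lambda(t;u)=O(t^{\beta+\eps})$ for each $\eps>0$ in case (I).
Zhang and Zlato\v s \cite{ZZ} removed the $\eps$ and proved matching lower bounds in both cases.
Independently, Bouin, Coville, and Legendre \cite{BCL1,BCL2} treated the lower bounds for
front-like data and a more general class of one-dimensional kernels.
Our aim is a simpler proof of the two main theorems of \cite{ZZ}, which we now state.

\begin{theorem}[\cite{ZZ}]\label{T.1.1}
Assume either (I) and $\theta\in(\theta_0,1]$, or (M) and $\theta\in(0,1]$.
If $d=1$ and a solution $0\le u\le1$ to \eqref{1.1} satisfies
$\theta\chi_{(-\infty,0)}\le u(0,\cdot)\le\chi_{(-\infty,R)}$ for some $R>0$, then for every
$\lambda\in(0,1)$ the quantities \eqref{1.4} obey
\begin{equation}\label{1.6}
0<\liminf_{t\to\infty}t^{-\beta}\,\underline x_\lambda(t;u)\le
\limsup_{t\to\infty}t^{-\beta}\,\overline x_\lambda(t;u)<\infty.
\end{equation}
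\end{theorem}

Below, $B_r$ is the open ball of radius $r$ centered at the origin (empty if $r\le 0$).

\begin{theorem}[\cite{ZZ}]\label{T.1.2}
For $f,s,\theta$ as in Theorem \ref{T.1.1} and any $d\ge1$, there is $R'>0$ with the following
property. If a solution $0\le u\le1$ to \eqref{1.1} satisfies
$\theta\chi_{B_{R'}}\le u(0,\cdot)\le\chi_{B_R}$ for some $R>0$, then for every
$\lambda\in(0,1)$ the quantities \eqref{1.5} obey \eqref{1.6}.
\end{theorem}

{\it Remarks.} 1. We prove all the bounds, including the upper bound in case (M), which
\cite{ZZ} takes from \cite{CGZ}. The only estimate we quote is the classical heat kernel
bound \eqref{2.1}.
\smallskip

2. The argument also covers initial data with tails, and it gives the upper bound $O(t\log t)$
for ignition reactions with $s=\frac12$. See the end of Section \ref{S3}.
\smallskip

The earlier proofs build barriers that follow the accelerating solution. In \cite{ZZ}, the
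supersolutions for (I) are glued from an unbounded number of pieces. The subsolutions for (I)
are dilations of a compactly supported stationary one, which has its own inductive construction.
The subsolutions in \cite{BCL1,BCL2}, and those for (M) in \cite{ZZ}, require separate estimates
of the non-local term in several moving regions. We avoid these constructions by means of two
observations.

First, a bound at a single time $T$ does not need an accelerating barrier. On $[0,T]$ we use a
profile that moves at a constant speed of order $T^{\beta-1}$ and also rises at a constant rate
of order $T^{-2s\beta}$. The rise pays for all jumps longer than $T^\beta$, and the motion pays
for the shorter ones. A crude bound on the absolute value of the fractional Laplacian
then suffices.

Second, comparison with an ODE shows that a ball on which $u\ge\theta$ can shrink at most at a
bounded speed. If its radius is $r$, then over a time $O(r^{1/\beta})$ it loses only $o(r)$,
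because $\beta>1$. So no stationary subsolution is needed, and it is enough to show that in
such a time the radius gets multiplied by some $q>1$. The linear flow does this in case (I).
In case (M) it produces a small positive level on $B_{3r}$, which the reaction then amplifies.

Several ingredients have precedents. The use of supersolutions on finite time intervals, and of
all lengths between $T^{\beta-1}$ and $T^\beta$ in case (I), comes from \cite{ZZ}. Barriers
modeled on the ODE $v'=v^\alpha$ appear in \cite{Alf,AC,CGZ}, and the last two papers also use
the linear flow to create a tail on which the reaction acts. Engler \cite{Eng} compared solutions
to explicit traveling profiles, and adding a small function of time to such a profile goes back
to Fife and McLeod \cite{FM}. Lower bounds were obtained by iteration in time in \cite{CR}.
Finally, the induction in Section \ref{S4} imitates the classical proof that a boundary point
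with an exterior cone is regular for the Dirichlet problem.

\medskip
{\bf Organization of the Paper.}
Section \ref{S2} contains the basic tools and reduces the lower bounds to one expansion step.
Both upper bounds are proved in Section \ref{S3}. The expansion step is carried out in
Section \ref{S4} for (I) and in Section \ref{S5} for (M).

\section{Heat Kernel Bounds and a Comparison Principle}\label{S2}

The semigroup $S_t=e^{-t(-\Delta)^s}$ acts by convolution with a radial probability density
$G_t$. There is $\Lambda=\Lambda(s,d)$ such that for all $t>0$ and $x\in\bbR^d$,
\begin{equation}\label{2.1}
\frac{\Lambda^{-1}\,t}{(t^{1/2s}+|x|)^{d+2s}}\le G_t(x)\le\frac{\Lambda\,t}{(t^{1/2s}+|x|)^{d+2s}}
\end{equation}
(see \cite{BG}, and also \cite{CR}). We will use this in the following form.

\begin{lemma}\label{L.2.1}
There are $C_0,c_0>0$, depending on $s,d$, such that for all $t,\ell,r>0$,
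\begin{align}
S_t\chi_{B_r}&\ge 1-C_0t\ell^{-2s} &&\text{on } B_{r-\ell},\label{2.2}\\
S_t\chi_{B_r}&\ge c_0t\ell^{-2s} &&\text{on } B_{r+2\ell},\text{ provided } t^{1/2s}\le\ell\le r.\label{2.3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{2.1} we have $\int_{|y|\ge\ell}G_t(y)\,dy\le C_0t\ell^{-2s}$, which gives \eqref{2.2}.
In the setting of \eqref{2.3}, for each $x\in B_{r+2\ell}$ there is a ball of radius $\ell$ inside
$B_r$ all of whose points $y$ satisfy $|x-y|\le4\ell$. On that ball,
$G_t(x-y)\ge\Lambda^{-1}t(5\ell)^{-d-2s}$.
\end{proof}

All equations will be understood in the mild sense. We write $w(t)$ for $w(t,\cdot)$.

\begin{definition}\label{D.2.2}
For bounded Borel functions $w,F$ on $[0,T]\times\bbR^d$, the equation $w_t+(-\Delta)^sw=F$
means that
\begin{equation}\label{2.4}
w(t)=S_tw(0)+\int_0^tS_{t-\tau}F(\tau)\,d\tau\qquad\text{for all }t\in[0,T].
\end{equation}
A {\it solution} is a function $0\le u\le1$ that satisfies this with $F=f(u)$ for all $T$.
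\end{definition}

This includes the solutions considered in \cite{ZZ}. A smooth bounded function with bounded
derivatives satisfies \eqref{2.4} with $F$ computed pointwise. Translations, rotations, and
forward time shifts of solutions are solutions. Since $f\ge0$, every solution satisfies
\begin{equation}\label{2.5}
u(\tau+t)\ge S_tu(\tau)\qquad\text{for all }\tau,t\ge0.
\end{equation}

The next lemma is a quantitative comparison principle. Its proof is the standard
Duhamel--Gr\"onwall argument (compare \cite{CR,ZZ}). We let $w_+:=\max\{w,0\}$.

\begin{lemma}\label{L.2.3}
If $w_t+(-\Delta)^sw=F$ and $F\le K|w|$ on $[0,T]\times\bbR^d$ for some $K\ge 0$, then
$w(t)\le e^{Kt}S_t[w_+(0)]$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
Fix $(t,x)$. By \eqref{2.4} and the semigroup property, $\xi(\tau):=S_{t-\tau}[w(\tau)](x)$ is
Lipschitz on $[0,t]$, with $\xi'(\tau)=S_{t-\tau}[F(\tau)](x)$ almost everywhere.
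Integrating $(e^{K\tau}\xi)'$ and using $F+Kw\le2Kw_+$, we find that $v:=e^{Kt}w_+$ satisfies
\[
v(t)\le S_tv(0)+2K\int_0^tS_{t-\tau}v(\tau)\,d\tau.
\]
Iteration yields $v(t)\le e^{2Kt}S_tv(0)+\frac{(2Kt)^n}{n!}\sup v$ for each $n$, and we let
$n\to\infty$.
\end{proof}

We now show that the reaction raises a lower bound on a ball, at a small cost in its radius.

\begin{lemma}\label{L.2.4}
Let $a,\delta,m>0$ be such that $f\ge m$ on $[a-\delta,a+3\delta]\subseteq[0,1]$, and put
$\ell:=(2e^2C_0\,a/m)^{1/2s}$. If a solution satisfies $u(0)\ge a$ on $B_r$, then
\[
u(t)\ge a+\frac{mt}2\quad\text{on }B_{r-\ell}\qquad\text{for all }t\in\Big[0,\frac{2\delta}m\Big].
\]
\end{lemma}

\begin{proof}
On this time interval, $w:=a+mt-u$ solves $w_t+(-\Delta)^sw=m-f(u)$. The right-hand side is
at most $m$ everywhere, and at most $0$ where $|w|\le\delta$. So Lemma \ref{L.2.3} applies with
$K=m/\delta$. Since $w_+(0)\le a(1-\chi_{B_r})$, it follows from \eqref{2.2} that on
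$B_{r-\ell}$ we have $w(t)\le e^2aC_0t\ell^{-2s}=mt/2$.
\end{proof}

\begin{lemma}\label{L.2.5}
Let $0<\theta\le\mu<1$ and $f>0$ on $[\theta,1)$. There is $C_1$ such that for any $r>0$ and any
solution with $u(0)\ge\theta$ on $B_r$, we have
\[
u(t)\ge\mu\quad\text{on }B_{r-C_1t}\qquad\text{for all }t\ge C_1.
\]
\end{lemma}

\begin{proof}
Pick $\delta,m>0$ with $f\ge m$ on $[\theta-\delta,\mu+3\delta]\subseteq[0,1]$.
Then Lemma \ref{L.2.4} applies to each $a\in[\theta,\mu]$, with
$\ell\le\ell_*:=(2e^2C_0/m)^{1/2s}$. Divide $[0,t]$ into $n:=\lceil\frac{mt}{2\delta}\rceil$ equal
intervals and use that lemma on each in turn, taking $a=\min\{\theta+\frac{m\tau}2,\mu\}$ on the
interval that starts at $\tau$. We obtain $u(t)\ge\min\{\theta+\frac{mt}2,\mu\}$ on
$B_{r-n\ell_*}$, and the claim follows.
\end{proof}

The lower bounds will be deduced from the following expansion property of a level $\theta$.
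\smallskip
\begin{itemize}
\item[(E)] There are $q>1$ and $C_2,r_0>0$ such that if $r\ge r_0$ and a solution satisfies
$u(0)\ge\theta$ on $B_r$, then $u(\tau)\ge\theta$ on $B_{qr}$ for some
$\tau\in[0,C_2r^{1/\beta}]$.
\end{itemize}

\begin{lemma}\label{L.2.6}
Assume (I) or (M), and let $\theta\in(0,1)$ satisfy (E) and $f>0$ on $[\theta,1)$. Then the lower
bounds in Theorems \ref{T.1.1} and \ref{T.1.2} hold for this $\theta$ (and hence for all larger
ones), with $R'=r_0$.
\end{lemma}

\begin{proof}
Let $u(0)\ge\theta$ on $B_{r_0}$ and put $r_n:=q^nr_0$. Repeated use of (E) gives times
\[
t_n\le C_2\sum_{k<n}r_k^{1/\beta}\le C_3r_n^{1/\beta},\qquad C_3:=\frac{C_2}{q^{1/\beta}-1},
\]
such that $u(t_n)\ge\theta$ on $B_{r_n}$. Given a large $t$, take the largest $n$ with
$C_3r_n^{1/\beta}\le\frac t2$. Then $r_n\ge2ct^\beta$, where $c:=\frac1{2q}(2C_3)^{-\beta}$.
Lemma \ref{L.2.5}, started at time $t_n$ and with a fixed $\mu\in(\max\{\theta,\lambda\},1)$, shows
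that $u(t)>\lambda$ on $B_{r_n-C_1t}$. Since $\beta>1$, there is $\tau_\lambda$, independent of $u$,
such that
\[
u(t)>\lambda\quad\text{on }B_{ct^\beta}\qquad\text{for all }t\ge\tau_\lambda.
\]
This is the lower bound in Theorem \ref{T.1.2}. In the setting of Theorem \ref{T.1.1}, we apply it
to $u(\cdot,\cdot+y)$ for each $y\le-r_0$ and get $\underline x_\lambda(t;u)\ge ct^\beta-r_0$ for
$t\ge\tau_\lambda$.
\end{proof}

\section{Supersolutions for Ignition and Monostable Reactions}\label{S3}

We write $\jb z:=(1+z^2)^{1/2}$. The following is the only estimate of a fractional Laplacian
in this paper.

\begin{lemma}\label{L.3.1}
Let $U\in C^2(\bbR)$ satisfy $|U(z)|+\jb z^2|U''(z)|\le M$ on $\bbR$. Let $L>0$ and $b\in\bbR$, and
for $x\in\bbR^d$ put $z:=x_1/L-b$ and $v(x):=U(z)$. Then
\[
|(-\Delta)^sv(x)|\le C(s,d)\,M\,(L\jb z)^{-2s}.
\]
\end{lemma}

\begin{proof}
By scaling we may take $L=1$. The numerator in \eqref{1.2} is always at most $4M$ in absolute
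value. When $|h|\le\frac12\jb z$, it is also at most $4M|h|^2\jb z^{-2}$, because $\jb\cdot$ is
$1$-Lipschitz. Now integrate in $h$.
\end{proof}

The next result contains the upper bound in Theorem \ref{T.1.1}. Applied to all rotations of $u$,
it also gives the one in Theorem \ref{T.1.2}.

\begin{theorem}\label{T.3.2}
Assume (I) or (M), and let $\lambda\in(0,1)$ and $R>0$. There are $C_\lambda$ and
$\tau_{\lambda,R}$ (depending also on $s,f,d$) such that any solution with $u(0,x)=0$ for
$x_1\ge R$ satisfies
\[
u(T,x)<\lambda\qquad\text{whenever }T\ge\tau_{\lambda,R}\text{ and }x_1\ge C_\lambda T^\beta.
\]
\end{theorem}

\begin{proof}
Extend $f$ by zero to $(1,\infty)$ and fix $T\ge1$. We will choose $\eta\in(0,1)$ and $A,K\ge1$
independently of $T$. The constants $M$ and $C$ below depend only on $s,f,d$, and $C$ may change
from line to line. Put $\eps:=\eta T^{-1-p}$ and $\psi(r):=r^{-2s}e^{-r}$, and define
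\[
U(z):=\int_z^\infty g(y)\,dy,\qquad
g(y):=\begin{cases}
\jb y^{-2}+\eps\,\psi(\jb y/T)&\text{in case (I)},\\
(1+p)\jb y^{-1-p}&\text{in case (M)}.
\end{cases}
\]
Our supersolution on $[0,T]\times\bbR^d$ will be
\begin{equation}\label{3.1}
\Phi(t,x):=U(z)+\eps(t+T),\qquad z:=\frac{x_1}{AT^{\beta-1}}-Kt-T.
\end{equation}

We first record the size of $U$. In case (I) we have $\eps=\eta/T$ and $s<\frac12$. Since $\psi$
decreases,
\begin{equation}\label{3.2}
\int_\bbR\eps\,\psi(\jb y/T)\,dy\le2\eta\int_0^\infty\psi(r)\,dr\le C\eta,
\end{equation}
and also $\jb y^2|g'(y)|\le2+\sup_{r>0}r^2|\psi'(r)|\le C$. In case (M), $g$ is integrable and
$\jb y^2|g'(y)|\le C$ as well. Hence there is $M$ such that in both cases
\begin{equation}\label{3.3}
U\ge1\ \text{ on }(-\infty,0]\qquad\text{and}\qquad U(z)+\jb z^2|U''(z)|\le M\ \text{ on }\bbR,
\end{equation}
while for $z\ge0$ and $t\in[0,T]$ we have
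\begin{equation}\label{3.4}
\Phi\le\begin{cases}
M(\jb z^{-1}+\eta)&\text{in case (I)},\\
M(\jb z^{-p}+\eta T^{-p})&\text{in case (M)}.
\end{cases}
\end{equation}

Next we bound the reaction. We require $M\eta\le\frac12\min\{\theta_0,\lambda\}$, and claim that
for small enough $\eta$,
\begin{equation}\label{3.5}
f(\Phi)\le Cg(z)+\frac\eps2.
\end{equation}
If $z\le0$, then $\Phi\ge1$ and $f(\Phi)=0$, so let $z>0$. In case (I), \eqref{3.4} shows that
$f(\Phi)=0$ unless $\jb z\le2M/\theta_0$. For such $z$ we have $g(z)\ge(\theta_0/2M)^2$, and
\eqref{3.5} follows because $f$ is bounded. In case (M) we have $f(v)\le Cv^\alpha$ for all
$v\ge0$, and $p\alpha=1+p$. So \eqref{3.4} gives
\[
f(\Phi)\le C\jb z^{-1-p}+C\eta^\alpha T^{-1-p}\le Cg(z)+C\eta^{\alpha-1}\eps,
\]
and it suffices to have $C\eta^{\alpha-1}\le\frac12$. We now fix $\eta$.

To bound the diffusion, we observe that for all $z\in\bbR$,
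\begin{equation}\label{3.6}
\eps\,(T/\jb z)^{2s}\le3g(z)+\eps.
\end{equation}
This is obvious when $\jb z\ge T$. When $\jb z\le T$, the left-hand side is at most
$3\eps\,\psi(\jb z/T)$, which settles case (I). By \eqref{1.3} it is also at most
$\eps(T/\jb z)^{1+p}=\eta\jb z^{-1-p}$, which settles case (M).
Lemma \ref{L.3.1} with $L=AT^{\beta-1}$, the identity $2s\beta=1+p$, and \eqref{3.6} now yield
\begin{equation}\label{3.7}
|(-\Delta)^s\Phi|\le CA^{-2s}\,T^{-1-p}\,(T/\jb z)^{2s}\le\frac32g(z)+\frac\eps2,
\end{equation}
once $A$ is so large that $CA^{-2s}\le\eta/2$.

Since $\Phi_t=Kg(z)+\eps$, it follows from \eqref{3.5} and \eqref{3.7} that
\[
\Phi_t+(-\Delta)^s\Phi\ge f(\Phi)\qquad\text{on }[0,T]\times\bbR^d
\]
for a large enough $K=K(s,f,d)$. We have $\Phi(0,x)\ge1$ for $x_1\le AT^\beta$, so
$u(0)\le\Phi(0)$ when $T^\beta\ge R$. As $f$ is Lipschitz, Lemma \ref{L.2.3} applied to $u-\Phi$
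then gives $u(T)\le\Phi(T)$. Finally, if $t=T$ and $x_1\ge A(K+2)T^\beta$, then $z\ge T$. So
\eqref{3.4} and $M\eta\le\lambda/2$ show that $\Phi(T,x)<\lambda$ at all these points when $T$ is
large.
\end{proof}

{\it Remarks.} 1. The proof only uses that $u(0,x)\le\eps T=\eta T^{-p}$ for $x_1\ge AT^\beta$.
In case (I) this holds for large $T$ as soon as $u(0,x)\to0$ uniformly as $x_1\to\infty$.
In case (M) it holds, after increasing $A$, if $u(0,x)=O(x_1^{-2s/\alpha})$ as $x_1\to\infty$,
because $2s\beta/\alpha=p$.
\smallskip

2. Let $f$ be an ignition reaction and $s=\frac12$, so that $p=0$ and $\beta=1$. The integral on
the left of \eqref{3.2} is now at most $C\eta\log T$ for $T\ge3$. If we take $\eta=\eta_0/\log T$
with a small constant $\eta_0$, then \eqref{3.3} still holds, and so does \eqref{3.4} with $\eta_0$
in place of $\eta$. The rest of the proof is unchanged, with $A=C/\eta$, and gives
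$\overline x_\lambda(t;u)=O(t\log t)$.

\section{Lower Bounds for Ignition Reactions}\label{S4}

By Lemma \ref{L.2.6}, the next result completes the proofs of Theorems \ref{T.1.1} and \ref{T.1.2}
in case (I). We use a ball on which $u\ge\mu>\theta$ as a source. Each application of the linear
flow raises $u$ by a fixed amount on a thinner shell around this ball, and a bounded number of
applications reaches the level $\theta$.

\begin{theorem}\label{T.4.1}
If (I) holds, then each $\theta\in(\theta_0,1)$ satisfies (E).
\end{theorem}

\begin{proof}
Fix $\mu\in(\theta,1)$, and then $\kappa\in(0,\frac12]$ and an integer $N\ge 1$ such that
\begin{equation}\label{4.1}
C_0\kappa^{2s}+\frac\theta N\le c_0(\mu-\theta).
\end{equation}
Let $u(0)\ge\theta$ on $B_r$. For $n=0,\dots,N$ put
\[
a_n:=\frac{n\theta}N,\qquad\ell_n:=\kappa^nr,\qquad
t_n:=\sum_{k=0}^n\ell_k^{2s}\in[r^{2s},(N+1)r^{2s}],
\]
and let $\rho:=r-\ell_N\ge\frac r2$. Take $C_1$ from Lemma \ref{L.2.5}. Since $2s<1$, for all large
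$r$ we have $t_0\ge C_1$ and $C_1t_N\le\ell_N$. That lemma then gives
\begin{equation}\label{4.2}
u(t_n)\ge\mu\quad\text{on }B_\rho\qquad\text{for }n=0,\dots,N.
\end{equation}

We claim that $u(t_n)\ge a_n$ on $B_{\rho+2\ell_n}$ for these $n$. This is trivial for $n=0$.
If it holds for some $n<N$, then \eqref{4.2} and $a_n\le\theta$ show that
\[
u(t_n)\ge a_n\chi_{B_{\rho+2\ell_n}}+(\mu-\theta)\chi_{B_\rho}.
\]
Apply \eqref{2.5} with $\tau=t_n$ and $t=\ell_{n+1}^{2s}$. We estimate the first term by
\eqref{2.2} with $\ell=\ell_n$, and the second by \eqref{2.3} with $\ell=\ell_{n+1}\le\rho$.
On $B_{\rho+2\ell_{n+1}}\subseteq B_{\rho+\ell_n}$, this and \eqref{4.1} yield
\[
u(t_{n+1})\ge a_n(1-C_0\kappa^{2s})+c_0(\mu-\theta)\ge a_{n+1},
\]
which proves the claim. For $n=N$ it says that $u(t_N)\ge\theta$ on $B_{(1+\kappa^N)r}$.
Since $2s=1/\beta$, this is (E) with $q=1+\kappa^N$ and $C_2=N+1$.
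\end{proof}

\section{Lower Bounds for Monostable Reactions}\label{S5}

It remains to treat case (M). By Lemma \ref{L.2.6}, we only need (E) for small $\theta$.

\begin{theorem}\label{T.5.1}
If (M) holds, then each $\theta\in(0,\frac{\theta_0}3]$ satisfies (E).
\end{theorem}

\begin{proof}
Constants $C$ in this proof depend only on $s,f,d,\theta$. Let $r\ge1$ and $u(0)\ge\theta$ on
$B_r$, and put $t_0:=r^{1/\beta}=r^{2s(\alpha-1)/\alpha}\le r^{2s}$.
By \eqref{2.5} and \eqref{2.3} with $\ell=r$,
\begin{equation}\label{5.1}
u(t_0)\ge a_0:=c_0\theta\,r^{-2s/\alpha}\qquad\text{on }B_{3r}.
\end{equation}

Let $a_n:=(\frac32)^na_0$, and let $N\ge 0$ be the first index with $a_N\ge\theta$. For $n<N$ we
have $\frac52a_n\le\theta_0$, so Lemma \ref{L.2.4} applies with $a=a_n$, $\delta=a_n/2$, and
$m=\gamma(a_n/2)^\alpha$. It raises the lower bound $a_n$ on a ball to $a_{n+1}$ in time
\[
\sigma_n:=\frac{a_n}m=2^\alpha\gamma^{-1}a_n^{1-\alpha}\le C\Big(\frac23\Big)^{(\alpha-1)n}t_0,
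\]
while the radius decreases by $(2e^2C_0\sigma_n)^{1/2s}$. Starting from \eqref{5.1}, we do this
for $n=0,\dots,N-1$. Summing two geometric series, we see that the total time is at most
$Ct_0=Cr^{1/\beta}$, and the total loss of radius is at most
$Ct_0^{1/2s}=Cr^{(\alpha-1)/\alpha}$. The latter is less than $r$ when $r$ is large. Hence
$u(\tau)\ge\theta$ on $B_{2r}$ for some $\tau\le Cr^{1/\beta}$, which is (E) with $q=2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alf} M. Alfaro,
{\it Slowing Allee effect versus accelerating heavy tails in monostable reaction diffusion
equations}, Nonlinearity {\bf 30} (2017), 687--702.

\bibitem{AC} M. Alfaro and J. Coville,
{\it Propagation phenomena in monostable integro-differential equations: acceleration or not?},
J. Differential Equations {\bf 263} (2017), 5727--5758.

\bibitem{AW} D. G. Aronson and H. F. Weinberger,
{\it Multidimensional nonlinear diffusion arising in population genetics},
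Adv. Math. {\bf 30} (1978), 33--76.

\bibitem{BG} R. M. Blumenthal and R. K. Getoor,
{\it Some theorems on stable processes},
Trans. Amer. Math. Soc. {\bf 95} (1960), 263--273.

\bibitem{BCL1} E. Bouin, J. Coville, and G. Legendre,
{\it Acceleration in integro-differential combustion equations},
preprint, arXiv:2105.09946.

\bibitem{BCL2} E. Bouin, J. Coville, and G. Legendre,
{\it Sharp exponent of acceleration in general non-local equations with a weak Allee effect},
Ann. Fac. Sci. Toulouse Math. {\bf 34} (2025), 1475--1540.

\bibitem{CR} X. Cabr\'e and J.-M. Roquejoffre,
{\it The influence of fractional diffusion in Fisher-KPP equations},
Comm. Math. Phys. {\bf 320} (2013), 679--722.

\bibitem{CGZ} J. Coville, C. Gui, and M. Zhao,
{\it Propagation acceleration in reaction diffusion equations with anomalous diffusions},
Nonlinearity {\bf 34} (2021), 1544--1576.

\bibitem{Eng} H. Engler,
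{\it On the speed of spread for fractional reaction-diffusion equations},
Int. J. Differ. Equ. (2010), Article ID 315421.

\bibitem{FM} P. C. Fife and J. B. McLeod,
{\it The approach of solutions of nonlinear diffusion equations to travelling front solutions},
Arch. Ration. Mech. Anal. {\bf 65} (1977), 335--361.

\bibitem{Gar} J. Garnier,
{\it Accelerating solutions in integro-differential equations},
SIAM J. Math. Anal. {\bf 43} (2011), 1955--1974.

\bibitem{GH} C. Gui and T. Huan,
{\it Traveling wave solutions to some reaction diffusion equations with fractional Laplacians},
Calc. Var. Partial Differential Equations {\bf 54} (2015), 251--273.

\bibitem{MRS} A. Mellet, J.-M. Roquejoffre, and Y. Sire,
{\it Existence and asymptotics of fronts in non local combustion models},
Commun. Math. Sci. {\bf 12} (2014), 1--11.

\bibitem{ZZ} Y. P. Zhang and A. Zlato\v s,
{\it Optimal estimates on the propagation of reactions with fractional diffusion},
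Arch. Ration. Mech. Anal. {\bf 247} (2023); arXiv:2105.12800.

\end{thebibliography}

\end{document}
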